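\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathscr J}
\newcommand{\D}{\mathscr D}
\newcommand{\p}{\mathfrak p}
\newcommand{\st}{\mathsf t}
\newcommand{\su}{\mathsf u}
\newcommand{\sfs}{\mathsf s}
\newcommand{\rD}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[$\Gamma$-convergence to Balanced Viscosity evolutions]{A necessary and sufficient condition for the $\Gamma$-convergence of gradient systems to Balanced Viscosity evolutions}
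\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let superlinear dissipation potentials $\Psi_n$ on $\R^d$ converge to a $1$-homogeneous one. Bonaschi and Rossi proved that, if the associated bipotentials converge, the energy-dissipation functionals satisfy a $\Gamma$-liminf inequality towards the functional whose zeros are the Balanced Viscosity solutions. They treated the $\Gamma$-limsup inequality for two families of potentials and left the general case open. We show that it is false in general, and we characterize, by two conditions on the conjugates $\Psi_n^*$, the sequences for which it holds for every $\mathrm C^1$ energy. We also prove that the bipotentials always converge along a subsequence, and that their convergence alone suffices once the energy is multiplied by suitable factors tending to $1$. Finally, we determine when a recovery sequence can converge strictly in $\mathrm{BV}$.
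\end{abstract}
\maketitle

\section{\bf Introduction}
A rate-independent system in $\R^d$ is described by the inclusion
\begin{equation}\label{ris}
\partial\Psi_0(u'(t))+\rD\E(t,u(t))\ni0,\qquad t\in(0,T).
\end{equation}
Here $\Psi_0$ is convex, positively $1$-homogeneous and positive away from the origin, and the energy satisfies
\begin{equation}\label{E}\tag{E}
\E\in \mathrm C^1([0,T]\times\R^d),\qquad |\partial_t\E|\le C_1\E+C_2\quad\text{for some }C_1,C_2>0 .
\end{equation}
If $\E(t,\cdot)$ is not convex, solutions may have to jump, and \eqref{ris} does not say how.

\medskip\noindent\textbf{Balanced Viscosity solutions.}
Efendiev and Mielke \cite{EM} proposed to select the jumps by vanishing viscosity. This led Mielke, Rossi and Savar\'e \cite{MRS} to the notion of Balanced Viscosity solution, in which the viscosity survives through a \emph{contact potential} $\p(v,\xi)$ that sets the price of a jump. The theory has been extended to metric spaces \cite{MRSmet}, to Banach spaces \cite{MRSinf}, and to systems with several relaxation rates \cite{MRSmr,MR}. These works pass to the limit in solutions, which requires only lower estimates for the dissipation.

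\medskip\noindent\textbf{Convergence of the trajectory functionals.}
Replace $\Psi_0$ in \eqref{ris} by a superlinear potential $\Psi_n$. The solutions are then the zeros of a functional $\J_n\ge0$ on curves, just as Balanced Viscosity solutions are the zeros of a functional $\J_0$. If $\Psi_n^*$ is of $\cosh$ type, $\J_n$ is a multiple of the large-deviation rate function of a jump process, so its limit is of interest on all curves. Bonaschi and Peletier \cite[Thm.~4.2]{BP} proved that $\J_n$ converges to $\J_0$ for $d=1$, under structural conditions on $\Psi_n$.

In $\R^d$, Bonaschi and Rossi \cite[Thm.~5.2]{BR} proved the $\Gamma$-liminf inequality under a single hypothesis, the variational convergence of the bipotentials $\tau\Psi_n(v/\tau)+\tau\Psi_n^*(\xi)$, recalled as \eqref{H} below. Their $\Gamma$-limsup result \cite[Thm.~5.8]{BR} concerns $\Psi_0=A\|\cdot\|_1$ and two families $(\Psi_n)$, namely quadratic viscosity and the $\cosh$ potentials. Like \cite{BP}, it requires $\rD\E$ to be bounded and Lipschitz in time. Whether \eqref{H} alone implies the $\Gamma$-limsup inequality is stated as an open problem in \cite[Sec.~1]{BR}, and we know of no later work on it. All references to \cite{BR} are to its arXiv version of October 2017.

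\medskip\noindent\textbf{Our results.}
Let $\Psi_n\to\Psi_0$ pointwise, and put $K^*=\partial\Psi_0(0)$.
\begin{itemize}
\item \textbf{Theorem \ref{T1}} shows that $\J_n$ $\Gamma$-converges to $\J_0$ for every energy satisfying \eqref{E} \emph{if and only if} $\Psi_n^*\to0$ boundedly on the closed set $K^*$, and the sublevel sets $\{\Psi_n^*\le 1\vee\Psi_n^*(\xi)\}$ converge to compact sets, locally uniformly in $\xi$. Given \eqref{H}, the second condition says exactly that $\p$ is finite and continuous.
\item Neither condition follows from \eqref{H}, so the open problem has a negative answer. Counterexamples with smooth energies arise from the stochastic model with a different prefactor, and from quadratic viscosity with two rates.
\item \textbf{Theorem \ref{T2}} shows that \eqref{H} alone does give $\Gamma$-convergence if $\E$ is replaced by $\lambda_n\E$, with $\lambda_n\uparrow1$ slowly enough. Moreover, \eqref{H} always holds along a subsequence.
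\item \textbf{Theorem \ref{T3}} characterizes the curves having a \emph{strictly} convergent recovery sequence. For $d=1$ all curves have one. For $d\ge2$ this is false, so the strict convergence asserted in \cite[Thm.~5.8]{BR} has to be replaced by weak convergence.
\end{itemize}
The criterion is exact for the class \eqref{E}. For smoother energies it remains sufficient and its first condition remains necessary, but we do not obtain a characterization. Proposition \ref{P2} shows that one would have to involve the rates of convergence.

As in \cite{BP,BR}, we build recovery sequences by traversing a parametrized curve at the speed that minimizes the bipotential, and we use the representation of this minimum as a support function \cite{MRS,BR}. Those constructions shift the clock on the whole time interval, and this is where Lipschitz continuity in time is used. Here the delay is absorbed by a running maximum, as in Skorokhod's reflection. The clock is then exact except while the curve moves at that optimal speed.

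\medskip\noindent\textbf{Plan of the paper.}
Section \ref{s2} fixes the setting, and Section \ref{s3} describes the contact potential through the sublevel sets of $\Psi_n^*$. The main results are stated and illustrated in Section \ref{s4}, and proved in Section \ref{s5}.

\section{\bf Contact potentials and Balanced Viscosity solutions}\label{s2}
\subsection{Preliminary definitions}
Throughout, $\Psi_n:\R^d\to[0,\infty)$ is convex and superlinear, $\Psi_n(0)=0$, and $\Psi_n\to\Psi_0$ pointwise, with $\Psi_0$ as in \eqref{ris}. This is part of the setting of \cite[Thm.~5.2]{BR}. We write
\[
H_n:=\Psi_n^*,\qquad F:=-\rD\E,\qquad h_C(v):=\sup_{\zeta\in C}\la\zeta,v\ra .
\]
Each $H_n$ is finite, convex, coercive and nonnegative, with $H_n(0)=0$. The indicator function of $K^*$ is denoted by $I_{K^*}$, and $\bar B_r$ is the closed Euclidean ball of radius $r$ about $0$. We use three standard facts; for the first two see \cite[Chs.~4, 7 and Thm.~11.34]{RW}.
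\begin{itemize}
\item[(F1)] On closed convex sets containing $0$, Kuratowski convergence $C_n\to C$ is metrizable and sequentially compact. It is equivalent to the $\Gamma$-convergence of $h_{C_n}$ to $h_C$, and, if $C$ is bounded, to Hausdorff convergence. Compact subsets of $\inte C$ eventually lie in $C_n$, and compact sets disjoint from $C$ are eventually disjoint from $C_n$.
\item[(F2)] $\Psi_n\to\Psi_0$ locally uniformly, $H_n$ $\Gamma$-converges to $I_{K^*}$, and $H_n\to0$ locally uniformly in $\inte K^*$.
\item[(F3)] (Ioffe's theorem \cite{I}, in the form of \cite[Lemma 6.1]{BR}.) Let $G_n,G$ be lower semicontinuous, $[0,\infty]$-valued and convex in the first argument, with $G\le\Gamma\text{-}\liminf G_n$. If $w_n\wto w$ in $L^1(0,1)$ and $\xi_n\to\xi$ a.e., then $\int G(w,\xi)\le\liminf\int G_n(w_n,\xi_n)$.
\end{itemize}
Fix $r>0$ with $\bar B_r\subset\inte K^*$. Discarding finitely many $n$, we assume that
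\begin{equation}\label{coer}
H_n\le1\ \text{ on }\bar B_r,\qquad\text{hence}\qquad \Psi_n(v)\ge r|v|-1 .
\end{equation}

Following \cite{BR}, let $b_n(\tau,v,\xi):=\tau\Psi_n(v/\tau)+\tau H_n(\xi)$ for $\tau>0$, and $b_n(0,v,\xi):=I_{\{0\}}(v)$. Put
\[
\mathsf p:=\Gamma\text{-}\liminf_n b_n,\qquad \p(v,\xi):=\mathsf p(0,v,\xi).
\]
Hypothesis 4.1 of \cite{BR}, which we assume only where we say so, reads
\begin{equation}\label{H}\tag{H}
\text{for every $\xi$ there are $\xi_n\to\xi$ such that $b_n(\cdot,\cdot,\xi_n)$ $\Gamma$-converges to $\mathsf p(\cdot,\cdot,\xi)$.}
\end{equation}

\subsection{The trajectory functionals}
Curves in $\mathrm{BV}=\mathrm{BV}([0,T];\R^d)$ are defined at every time, with the conventions $u(0_-)=u(0)$ and $u(T_+)=u(T)$. We denote by $J_u$ the set of discontinuity points of $u$, by $\mu_u$ the diffuse part of its $\Psi_0$-variation measure, and by $\Var(u)$ its total variation in a fixed norm $\|\cdot\|$. \emph{Weak} convergence $u_n\wto u$ means convergence at every $t$ with bounded variations. It is \emph{strict} if also $\Var(u_n)\to\Var(u)$. The cost of a jump is
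\[
\Delta(t;x,y):=\inf\Big\{\int_0^1\p\big(\theta',F(t,\theta)\big)\dd s:\ \theta\in\mathrm{AC}([0,1];\R^d),\ \theta(0)=x,\ \theta(1)=y\Big\},
\]
and minimizers are called \emph{optimal transitions}. Set
\begin{align*}
\D_0(u)&:=\mu_u([0,T])+\sum_{t\in J_u}\big[\Delta(t;u(t_-),u(t))+\Delta(t;u(t),u(t_+))\big]+\int_0^TI_{K^*}(F(t,u))\dd t,\\
\D_n^\lambda(u)&:=\int_0^T\big[\Psi_n(u')+H_n(\lambda F(t,u))\big]\dd t\quad\text{if $u\in\mathrm{AC}$, and $+\infty$ otherwise},\\
\mathscr R(u)&:=\E(T,u(T))-\E(0,u(0))-\int_0^T\partial_t\E(t,u)\dd t .
\end{align*}
With $\D_n:=\D_n^1$, the functionals of \cite{BR} are
\[
\J_n:=\D_n+\mathscr R,\qquad \J_0:=\D_0+\mathscr R .
\]
The functional of the system $(\Psi_n,\lambda\E)$ is $\J_n^\lambda:=\D_n^\lambda+\lambda\mathscr R$. The zeros of $\J_0$ are the Balanced Viscosity solutions.

A \emph{recovery sequence} for $u$ is a sequence $u_n\wto u$ with $\limsup\J_n(u_n)\le\J_0(u)$. We say that $\J_n$ \emph{$\Gamma$-converges} to $\J_0$ if every $u$ has a recovery sequence and $\liminf\J_n(u_n)\ge\J_0(u)$ whenever $u_n\wto u$. Since $\mathscr R$ is continuous under weak convergence, only $\D_n^\lambda$ and $\D_0$ appear in the proofs.

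\section{\bf Generation of contact potentials by sublevel sets}\label{s3}
For $c>0$ let $L_n(c):=\{H_n\le c\}$. Lagrange duality gives (cf.\ \cite{MRS} and \cite[Sec.~5.2]{BR})
\begin{equation}\label{dual}
h_{L_n(c)}(v)=\min_{\tau>0}\ \tau\big(\Psi_n(v/\tau)+c\big)\qquad\text{for }v\ne0 .
\end{equation}
For $v=0$ we agree that the minimizer is $\tau=0$. Every minimizer satisfies $c\tau\le h_{L_n(c)}(v)$. By (F2), $L_n(c)\to K^*$ for each $c>0$. We may therefore fix numbers
\[
1\le k_n\to\infty\qquad\text{with}\qquad L_n(k_n)\to K^* .
\]
Define
\[
K_n(\xi):=L_n\big(1\vee H_n(\xi)\big),\qquad \p_n(v,\xi):=h_{K_n(\xi)}(v).
\]
The functions $\p_n$ are continuous. The convex set $K_n(\xi)$ contains $\xi$ and $\bar B_r$. Hence, for $\lambda\in[0,1]$,
\begin{equation}\label{mon}
|\eta-\lambda\xi|\le(1-\lambda)r\quad\Longrightarrow\quad \eta\in K_n(\xi)\ \text{ and }\ K_n(\eta)\subset K_n(\xi).
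\end{equation}

\begin{lemma}\label{L1}
We have $\p=\Gamma\text{-}\liminf\p_n$, and $\mathsf p(\tau,v,\xi)=\Psi_0(v)+I_{K^*}(\xi)$ for $\tau>0$. Moreover $\p\ge\Psi_0$, with equality if $\xi\in K^*$, and $\p(v,\lambda\xi)\le\p(v,\xi)$ for $\lambda\in[0,1]$. Hypothesis \eqref{H} is equivalent to the following property:
\begin{equation}\label{Hp}\tag{H$'$}
\text{for every $\xi$ there are $\bar\xi_n\to\xi$ with $K_n(\bar\xi_n)\to K(\xi)$, where $h_{K(\xi)}=\p(\cdot,\xi)$.}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{dual}, $b_n(\tau,v,\xi)\ge\p_n(v,\xi)-\tau$. Conversely, let $(v_n,\xi_n)\to(v,\xi)$, and let $\tau_n$ be a minimizer in \eqref{dual} for $v_n$ and $c=k_n\vee H_n(\xi_n)$. Then
\[
k_n\tau_n\vee b_n(\tau_n,v_n,\xi_n)\le h_{L_n(k_n)}(v_n)\vee\p_n(v_n,\xi_n)=\p_n(v_n,\xi_n)+o(1),
\]
because $K_n(\xi_n)\supset L_n(1)\to K^*$. In particular $\tau_n\to0$ along any subsequence on which $\p_n(v_n,\xi_n)$ is bounded. So, for every sequence $\xi_n\to\xi$, the lower and upper $\Gamma$-limits of $b_n(\cdot,\cdot,\xi_n)$ at $(0,v)$ equal those of $\p_n(\cdot,\xi_n)$ at $v$. This gives the formula for $\p$ and the bound $\p\ge\Psi_0$. Together with (F1), it shows that \eqref{H} implies \eqref{Hp}. The monotonicity in $\lambda$ follows from \eqref{mon}, and the formula for $\tau>0$ from (F2).

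If $\xi\in K^*$, pick $\xi_n\to\xi$ with $H_n(\xi_n)\to0$. Then $K_n(\xi_n)\to K^*$, so $\p(\cdot,\xi)=\Psi_0$, and this sequence is as required in \eqref{H}. If $\xi\notin K^*$, then $\mathsf p(\tau,\cdot,\xi)=+\infty$ for $\tau>0$, so the sequence from \eqref{Hp} is as required in \eqref{H}.
\end{proof}

\begin{lemma}\label{L2}
Every sequence $(\Psi_n)$ has a subsequence that satisfies \eqref{H}, with $\mathsf p$ computed along that subsequence.
\end{lemma}
\begin{proof}
By (F1) we may assume that $K_n(q)\to\tilde K(q)$ for all $q\in\mathbb Q^d$. Given $\xi$, choose $q_j\in\mathbb Q^d$ with $|q_j-(1-1/j)\xi|<r/(2j)$. Let $K(\xi)$ be the limit of a subsequence of $(\tilde K(q_j))_j$.

If $\xi_n\to\xi$, then by \eqref{mon} we have $K_n(q_j)\subset K_n(\xi_n)$ for each $j$ and large $n$. Hence $K(\xi)\subset\liminf K_n(\xi_n)$, and so $\p(\cdot,\xi)\ge h_{K(\xi)}$. A diagonal choice $\bar\xi_n=q_{j(n)}$ gives $\bar\xi_n\to\xi$ and $K_n(\bar\xi_n)\to K(\xi)$. By (F1) the opposite inequality follows, and \eqref{Hp} holds.
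\end{proof}

\begin{lemma}\label{L3}
The sequence $(\p_n)$ converges locally uniformly on $\R^d\times\R^d$ to a finite function if and only if \eqref{H} holds and $\p$ is finite and continuous. The limit is then $\p$.
\end{lemma}
\begin{proof}
A locally uniform limit is continuous and equals $\p$, and \eqref{Hp} holds with $\bar\xi_n=\xi$. Conversely, let $(v_n,\xi_n)\to(v,\xi)$ and $\lambda\in(0,1)$. Take $\bar\xi_n\to\xi/\lambda$ from \eqref{Hp}. By \eqref{mon}, $K_n(\xi_n)\subset K_n(\bar\xi_n)$ for large $n$. Since $K(\xi/\lambda)$ is bounded, $\limsup\p_n(v_n,\xi_n)\le\p(v,\xi/\lambda)$. Letting $\lambda\uparrow1$, we obtain $\p_n(v_n,\xi_n)\to\p(v,\xi)$, and this is locally uniform convergence.
\end{proof}

\section{\bf Main results}\label{s4}
\subsection{The criterion}
Consider the two conditions
\begin{gather}
H_n(\xi)\to0\ \text{ for every }\xi\in K^*,\qquad\text{and}\qquad\sup_n\max_{K^*}H_n<\infty;\label{C1}\tag{C1}\\
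\p_n\text{ converges locally uniformly on $\R^d\times\R^d$ to a finite function.}\label{C2}\tag{C2}
\end{gather}

\begin{theorem}\label{T1}
The following are equivalent.
\begin{itemize}
\item[(i)] For every $\E$ satisfying \eqref{E}, $\J_n$ $\Gamma$-converges to $\J_0$.
\item[(ii)] For every $\E$ satisfying \eqref{E}, every $u\in\mathrm{BV}$ has a recovery sequence.
\item[(iii)] \eqref{C1} and \eqref{C2} hold.
\item[(iv)] \eqref{C1} and \eqref{H} hold, and $\p$ is finite and continuous.
\end{itemize}
If \eqref{C1} fails, then (ii) fails for an energy of class $\mathrm C^\infty$.
\end{theorem}

\subsection{The general case and strict convergence}
In the next result $\p$ may be discontinuous and may take the value $+\infty$. By Lemma \ref{L2}, it applies to a subsequence of any sequence $(\Psi_n)$.

\begin{theorem}\label{T2}
Assume \eqref{H}, and let $\E$ satisfy \eqref{E}. There are numbers $\bar\lambda_n\uparrow1$ such that $\J_n^{\lambda_n}$ $\Gamma$-converges to $\J_0$ whenever $0<\lambda_n\le\bar\lambda_n$ and $\lambda_n\to1$. They depend on $\E$ only through the moduli of continuity of $\rD\E$ on bounded sets.
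\end{theorem}

We call a transition \emph{taut} if its $\|\cdot\|$-length equals the distance between its endpoints.

\begin{theorem}\label{T3}
Assume \eqref{C1}, \eqref{C2} and \eqref{E}, and let $\J_0(u)<\infty$. Then $u$ has a strictly convergent recovery sequence if and only if, for every $t\in J_u$, both $\Delta(t;u(t_-),u(t))$ and $\Delta(t;u(t),u(t_+))$ are attained by taut transitions. This is always the case if $d=1$.
\end{theorem}

\subsection{Examples}
\begin{example}[Vanishing viscosity]
Let $\Psi_n(v)=\Psi(\eps_nv)/\eps_n$, with $\eps_n\downarrow0$ and $\Psi$ any superlinear potential whose limit $\Psi_0$ is non-degenerate. Then $H_n=\Psi^*/\eps_n$ vanishes on $K^*$. If $\xi_n\to\xi$, then
\[
K_n(\xi_n)=\{\Psi^*\le\eps_n\vee\Psi^*(\xi_n)\}\to\{\Psi^*\le\Psi^*(\xi)\}.
\]
So $\Gamma$-convergence holds for all these potentials and all energies satisfying \eqref{E}.
\end{example}

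\begin{example}[One dimension]
Let $d=1$, let $\Psi_n$ be even, and let $K^*=[-A,A]$. Then $\p_n(v,\xi)=|v|(A_n\vee|\xi|)$ with $A_n\to A$, so \eqref{C2} is automatic. The weak-strict Mosco convergence of \cite{BP} therefore holds for all energies satisfying \eqref{E} if and only if $\Psi_n^*(A)\to0$.
\end{example}

\begin{example}[The stochastic approximation]
Let $e_1,\dots,e_m$ span $\R^d$, let $A_i>0$, let $\log\theta_n=o(n)$, and put
\[
H_n(\xi)=\frac{\theta_n}{n}\sum_{i=1}^me^{-nA_i}\big(\cosh(n\la\xi,e_i\ra)-1\big),\qquad N(\xi)=\max_i\big(|\la\xi,e_i\ra|-A_i\big).
\]
The model of \cite{BR} has the coordinate directions, $A_i=A$ and $\theta_n=1$. Since $\frac1n\log(1\vee H_n)\to N\vee0$ locally uniformly, we find $K^*=\{N\le0\}$, and $K_n(\xi_n)\to\{N\le N(\xi)\vee0\}$ whenever $\xi_n\to\xi$. Thus \eqref{C2} and \eqref{H} hold.

We have $H_n\le m\theta_n/n$ on $K^*$, and $H_n\ge(\frac12-o(1))\theta_n/n$ on $\partial K^*$. Hence $\Gamma$-convergence holds for all energies if and only if $\theta_n=o(n)$. In particular, for $\theta_n=n$, \emph{\eqref{H} holds and the $\Gamma$-limsup inequality fails for a smooth energy}.
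\end{example}

\begin{example}[Failure of strict convergence]
Let $d=2$ and $\p(v,\xi)=\|v\|_1(1\vee\|\xi\|_\infty)$, as in \cite{BR} with $A=1$. Let $\|\cdot\|$ be the $\ell^1$ or the Euclidean norm. Take a smooth $\E=\E(x)$, supported in the open disc of radius $\frac14$ about $(\frac12,0)$, with $\E(\frac12,0)=1$. Put $u(0)=(0,0)$ and $u(t)=(1,0)$ for $t>0$.

A taut transition runs along the segment and costs at least $\int_0^1|\partial_1\E(s,0)|\dd s\ge2$. The polygon through $(0,\frac14)$ and $(1,\frac14)$ costs $\frac32$. So no recovery sequence converges strictly. The step that fails in the proof of \cite[Thm.~5.8]{BR} is the identity between the variation of $u$ and that of its parametrization.
\end{example}

The last example is a version of the two-rate viscosity of \cite{MRSmr}. It satisfies \eqref{C1} and violates \eqref{C2}.

\begin{proposition}\label{P2}
Let $d=2$, $\alpha>1$, $\eps=\eps_n\downarrow0$, and $\Psi_n(v)=\|v\|_1+\frac{\eps}2v_1^2+\frac{\eps^\alpha}2v_2^2$. Then \eqref{H} and \eqref{C1} hold, $\p$ does not depend on $\alpha$, and the $\Gamma$-limsup inequality fails for some $\E$ satisfying \eqref{E}.

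If $\alpha<3$, $\Gamma$-convergence holds whenever $\E$ satisfies \eqref{E} and $\rD\E$ is Lipschitz in $t$, uniformly on bounded sets. If $\alpha\ge3$, it fails for a $\mathrm C^\infty$ energy with compact support.
\end{proposition}

\section{\bf Proofs of the main results}\label{s5}
\subsection{The lower estimate}
For $\lambda_n=1$, the inequality below is \cite[Thm.~5.2]{BR}. We give a proof by reparametrization, in the manner of \cite{EM,MRS}, because we need the case of equality.

\begin{lemma}\label{L4}
Assume \eqref{H}. If $\lambda_n\to1$ and $u_n\wto u$, then $\liminf\D_n^{\lambda_n}(u_n)\ge\D_0(u)$. If, in addition, $u_n\to u$ strictly and $\D_n^{\lambda_n}(u_n)\to\D_0(u)<\infty$, then all the jump costs of $u$ are attained by taut transitions.
\end{lemma}
\begin{proof}
We may assume that $\D_n^{\lambda_n}(u_n)\to M<\infty$. Parametrize the graph of $u_n$ with constant speed by $(\st_n,\su_n):[0,1]\to[0,T]\times\R^d$. A subsequence converges uniformly, and weakly$^*$ in $W^{1,\infty}$, to some $(\st,\su)$. By \eqref{H}, $\mathsf p(\cdot,\cdot,\xi)$ is convex. So (F3) gives
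\[
M=\lim_n\int_0^1b_n\big(\st_n',\su_n',\lambda_nF(\st_n,\su_n)\big)\dd s\ge\int_0^1\mathsf p\big(\st',\su',F(\st,\su)\big)\dd s .
\]
Write $\st^{-1}(t)=[a_t,a_t']$. By pointwise convergence there is $s_t\in[a_t,a'_t]$ with $\su(s_t)=u(t)$. Consequently $\su(a_t)=u(t_-)$ and $\su(a'_t)=u(t_+)$. By Lemma \ref{L1}, $F(\st,\su)\in K^*$ a.e.\ on $\{\st'>0\}$, and hence $F(t,u(t))\in K^*$ for a.e.\ $t$.

Also $\mathsf p\ge\p\ge\Psi_0$. If we remove finitely many intervals $[a_t,a'_t]$, the integral of $\Psi_0(\su')$ over the remaining set is at least $\mu_u([0,T])$. Exhausting $J_u$, we get
\[
M\ge\mu_u([0,T])+\sum_{t\in J_u}\Big(\int_{a_t}^{s_t}+\int_{s_t}^{a'_t}\Big)\,\p\big(\su',F(t,\su)\big)\dd s\ge\D_0(u).
\]
If $M=\D_0(u)$, the arcs $\su|_{[a_t,s_t]}$ and $\su|_{[s_t,a'_t]}$ are optimal. If the convergence is strict, then $\int_0^1\|\su'\|\le\Var(u)$. The same splitting, with $\|\cdot\|$ in place of $\p$, then shows that these arcs are taut.
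\end{proof}

\subsection{Construction of recovery sequences}\label{ss52}
In this subsection we assume \eqref{H} and fix $u$ with $\D_0(u)<\infty$. We first fill in the jumps, as in \cite{MRS}. Since $\p\ge r|v|$, optimal transitions exist by the Arzel\`a--Ascoli theorem and (F3). Choose one for each jump cost of $u$.

Let $\sfs(t)$ be $t$ plus the analogue of $\D_0(u)$ on $[0,t]$, and put $S:=\sfs(T)=T+\D_0(u)$. Let $\st:[0,S]\to[0,T]$ be the continuous nondecreasing left inverse of $\sfs$, and set $\su(\sfs(t)):=u(t)$. For $t\in J_u$, on $[\sfs(t_-),\sfs(t)]$ and $[\sfs(t),\sfs(t_+)]$, let $\su$ follow the chosen transitions, parametrized so that $\p(\su',F(t,\su))=1$. Because $\p\ge\Psi_0$,
\[
\st(s_2)-\st(s_1)+\Psi_0(\su(s_2)-\su(s_1))\le s_2-s_1\qquad\text{for }s_1\le s_2 .
\]
Thus $(\st,\su)$ is Lipschitz. Put $\xi(s):=F(\st(s),\su(s))$. Outside the jump intervals, $\st(s)$ is a continuity point of $u$. There $\xi(s)\in K^*$, and so $\p(\cdot,\xi(s))=\Psi_0$. It follows that $\st'+\p(\su',\xi)\le1$ a.e. In particular,
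\begin{equation}\label{par}
r|\su'|\le\p(\su',\xi)\le1\ \text{ a.e.},\qquad \xi\in K^*\ \text{ a.e.\ on }\{\st'>0\},\qquad\int_0^S\p(\su',\xi)\dd s\le\D_0(u).
\end{equation}

\begin{proposition}\label{P1}
Let $\su_n\to\su$ in $W^{1,1}(0,S;\R^d)$, let $\lambda_n>0$ and $0<\sigma_n\to0$, and let $c_n:[0,S]\to(0,\infty)$ be bounded Borel functions. Put $\pi_n(s):=h_{L_n(c_n(s))}(\su_n'(s))$. Suppose that, for large $n$,
\begin{itemize}
\item[(a)] $\int_0^S\pi_n/c_n\dd s\le\sigma_n$;
\item[(b)] $H_n(\lambda_nF(t,\su_n(s)))\le c_n(s)$ whenever $t\in[0,T]$ and $|t-\st(s)|\le\sigma_n$.
\end{itemize}
Then there are Lipschitz curves $u_n\wto u$ such that, for large $n$, $\Var(u_n)=\int_0^S\|\su_n'\|\dd s$ and
\begin{equation}\label{rec}
\D_n^{\lambda_n}(u_n)\le\int_0^S\pi_n\dd s+\int_0^SH_n\big(\lambda_nF(\st,\su_n)\big)\,\st'\dd s .
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: the new clock.} Let $\tau(s)$ be the smallest minimizer in \eqref{dual} for $v=\su_n'(s)$ and $c=c_n(s)$. It is a measurable function of $s$. Put $\Theta(s):=\int_0^s\tau$ and $\phi:=\st-\Theta$. By (a), $\Theta(S)\le\sigma_n$. Therefore
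\begin{equation}\label{almost}
\phi(s_1)\le\phi(s_2)+\sigma_n\qquad\text{for }s_1\le s_2 .
\end{equation}

Enumerate $\{0,T\}\cup J_u$, beginning with $0$ and $T$. Let $P_n$ be the longest initial segment whose points are at mutual distance at least $\sigma_n$. Every jump time belongs to $P_n$ for large $n$. Write $\sfs(P_n)=\{0=s^0<\dots<s^l=S\}$. Then $\phi(s^i)\le\phi(s^{i+1})$. Define
\[
m(s):=\min\Big\{\max_{[s^i,s]}\phi,\ \phi(s^{i+1})\Big\}\quad\text{for }s\in[s^i,s^{i+1}],\qquad \hat t_n:=\Theta+m .
\]
The function $m$ is absolutely continuous and nondecreasing, and $m(s^i)=\phi(s^i)$. By \eqref{almost}, $|m-\phi|\le\sigma_n$. Moreover $m'=0$ a.e.\ on $\{m\ne\phi\}$. Indeed, at such a point either $m$ takes the value $\phi(s^{i+1})$, or it equals a running maximum that is locally constant. Hence $\hat t_n$ maps $[0,S]$ onto $[0,T]$, and
\begin{equation}\label{clock}
|\hat t_n-\st|\le\sigma_n,\qquad \hat t_n(s^i)=\st(s^i),\qquad \hat t_n'\ge\tau\ \text{ a.e.},\qquad \hat t_n'=\tau\ \text{ a.e.\ on }\{\hat t_n\ne\st\}.
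\end{equation}

\emph{Step 2: the curve $u_n$.} Fix $n$. Since $c_n$ is bounded, $\Psi_n(\su_n'/\tau)\le\pi_n/\tau\le C|\su_n'|/\tau$ wherever $\su_n'\ne0$. By superlinearity, $|\su_n'|\le C'\tau\le C'\hat t_n'$ a.e. So there is a Lipschitz curve $u_n$ with $u_n\circ\hat t_n=\su_n$, and it has the stated variation.

If $t\in J_u$, then $u_n(t)=\su_n(\sfs(t))$ for large $n$, and this tends to $u(t)$. If $t\notin J_u$, choose $s_n$ with $\hat t_n(s_n)=t$. Then $\st(s_n)\to t$. As $\st^{-1}(t)=\{\sfs(t)\}$, we get $s_n\to\sfs(t)$ and $u_n(t)=\su_n(s_n)\to u(t)$. Thus $u_n\wto u$.

\emph{Step 3: the estimate.} Changing variables,
\[
\D_n^{\lambda_n}(u_n)=\int_{\{\hat t_n'>0\}}\Big[\hat t_n'\,\Psi_n(\su_n'/\hat t_n')+\hat t_n'\,H_n\big(\lambda_nF(\hat t_n,\su_n)\big)\Big]\dd s .
\]
The map $\rho\mapsto\rho\Psi_n(v/\rho)$ is nonincreasing and $\hat t'_n\ge\tau$, so the first term is at most $\pi_n-\tau c_n$. On $\{\hat t_n\ne\st\}$ the second term is at most $\tau c_n$, by \eqref{clock} and (b). On $\{\hat t_n=\st\}$ it equals $\st'H_n(\lambda_nF(\st,\su_n))$ a.e. This proves \eqref{rec}.
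\end{proof}

\subsection{Proof of Theorem \ref{T1}: sufficiency}\label{ss53}
The equivalence of (iii) and (iv) is Lemma \ref{L3}, and (i) contains (ii). Assume (iii). Lemma \ref{L4} gives the lower estimate. Given $u$ with $\D_0(u)<\infty$, we apply Proposition \ref{P1} with $\su_n=\su$, $\lambda_n=1$, $\sigma_n=k_n^{-1/2}$ and
\[
c_n(s):=k_n\vee\max_{|t-\st(s)|\le\sigma_n}H_n\big(F(t,\su(s))\big).
\]
Condition (b) holds by definition. If $\eta_n(s)$ is a force at which the maximum is attained, then $\eta_n\to\xi$ uniformly, and
\[
\pi_n=h_{L_n(k_n)}(\su')\vee\p_n(\su',\eta_n)\longrightarrow\p(\su',\xi)\qquad\text{in }L^\infty(0,S)
\]
by \eqref{C2}. Hence $\int\pi_n/c_n\le2S/k_n\le\sigma_n$ for large $n$, which is (a). The last term in \eqref{rec} is $\int H_n(\xi)\st'\dd s$. It tends to $0$ by \eqref{par}, \eqref{C1} and dominated convergence. Therefore $\limsup\D_n(u_n)\le\D_0(u)$, and (i) follows.\qed

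\subsection{Proof of Theorem \ref{T1}: necessity}\label{ss54}
Assume (ii). We prove (iii).

\medskip\noindent\emph{Step 0: localization.}
We shall prescribe a force $F=\rD f$, with $f\in\mathrm C^1([0,T]\times\R^d)$, and a curve $u$ that is either constant or has one jump and two values. Using the segment between these values as a transition, we shall find a bound $\D_0(u)\le M$.

Let $\chi\in\mathrm C_c^\infty(\R^d)$ equal $1$ on a ball containing that segment and the ball of radius $1+(M+T+1)/r$ about $u(0)$. Then $\E:=-\chi f$ satisfies \eqref{E}, and the bound persists. By \eqref{coer}, a recovery sequence eventually stays in the ball where $\chi=1$. We may therefore compute as if $\E=-f$.

\medskip\noindent\emph{Step 1: \eqref{C1} holds.}
Take $f=\la\ell(t),x\ra$, with $\ell:[0,T]\to K^*$ smooth, and $u\equiv0$. Then $\D_0(u)=0$, so (ii) forces $\int_0^TH_n(\ell(t))\dd t\to0$. Constant loads $\ell$ give the pointwise convergence in \eqref{C1}.

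If the bound in \eqref{C1} failed, there would be $n_k\to\infty$ and $\xi_k,\xi\in K^*$ with $H_{n_k}(\xi_k)\ge4^k$ and $|\xi_k-\xi|\le2^{-k^2}$. Let $\chi_0\in\mathrm C_c^\infty((\frac12,1);[0,1])$ equal $1$ on an interval. The load $\ell(t)=\xi+\sum_k\chi_0(2^kt/T)(\xi_k-\xi)$ is smooth and takes values in $K^*$. It satisfies $\int_0^TH_{n_k}(\ell)\dd t\to\infty$, a contradiction. This step uses only $\mathrm C^\infty$ energies.

\medskip\noindent\emph{Step 2: two ways in which \eqref{C2} can fail.}
Suppose that \eqref{C2} fails. Let $U$ be the set of points having a neighbourhood on which the sets $K_n(\cdot)$ are bounded uniformly in $n$. It is open and contains $0$. In each of the following cases we find a subsequence and $\xi_n\to\xi$ with $K_n(\xi_n)\to C$. The function $\p$ still refers to the whole sequence.

\emph{Case I: $U=\R^d$.} The functions $\p_n(\cdot,\eta)$ are equi-Lipschitz for bounded $\eta$, so $\p$ is finite and continuous in $v$. Since $\p=\Gamma\text{-}\liminf\p_n$ and \eqref{C2} fails, we can arrange that $h_C(v)>\p(v,\xi)$ for some $v$.

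\emph{Case II: $U\ne\R^d$.} Moving from $0$ along a ray, we find $\xi\notin U$ with $\lambda\xi\in U$ for all $\lambda\in[0,1)$. Then $\p(\cdot,\lambda\xi)$ is finite for these $\lambda$, and we can arrange that $C$ is unbounded.

In both cases $C\ne K^*$, so $H_n(\xi_n)>1$ for large $n$ in the subsequence. Passing to the limit in normalized subgradients of $H_n$ at $\xi_n$, we find a unit vector $\nu$ with
\begin{equation}\label{normal}
\la\zeta-\xi,\nu\ra\le0\qquad\text{for all }\zeta\in C .
\end{equation}
We now choose vectors $e,v$ with $\la e,v\ra=1$, where $v$ is not parallel to $\nu$ if $d\ge2$. We also choose $\kappa\in(0,1)$ and a continuous $\varphi:\R\to[0,1]$ with $\varphi(0)=0$ and $\varphi(\kappa)=1$. We put
\[
M:=\int_{-1}^\kappa\p\big(v,(1-\varphi(s))\xi\big)\dd s .
\]

In Case I, take $e\in\inte C$ with $\la e,v\ra>\p(v,\xi)$. After perturbing and rescaling $v$, the requirements on $v$ hold and $\p(v,\xi)<1$. Choose $\kappa$ with $(1+\kappa)\p(v,\xi)<1-\kappa$, and let $\varphi(s)=\min\{1,s^+/\kappa\}$. By Lemma \ref{L1}, $M<1-\kappa$.

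In Case II, $C$ contains a ray $[0,\infty)e$. This ray lies in $\inte C$, because $0\in\inte C$. Take any admissible $v$, and $\kappa=\frac12$. Choose $\kappa=s_0>s_1>\dots\downarrow0$ with $\sum_js_j\,\p(v,(1-2^{-j-1})\xi)<\infty$. Let $\varphi$ be even, affine on each $[s_{j+1},s_j]$, with $\varphi(s_j)=2^{-j}$, and equal to $1$ beyond $\kappa$. By Lemma \ref{L1}, $M<\infty$.

\medskip\noindent\emph{Step 3: the static part of the energy.}
For $x\in\R^d$ put
\[
y=\la e,x\ra,\qquad z=\la\xi,x-yv\ra,\qquad q=\frac{y^2z}{y^2+z^2}\quad(q=0\text{ if }y=z=0).
\]
With $\Phi(y)=\int_0^y\varphi$, define
\[
f_0(x):=\la\xi,x\ra-\Phi(y+q)-(\la\xi,v\ra-1)\Phi(y).
\]
As a function of $(y,z)$, $q$ is $1$-homogeneous and smooth away from the origin, and $|q|\le|y|/2$. Since $\varphi(0)=0$, it follows that $f_0\in\mathrm C^1(\R^d)$ and
\begin{equation}\label{f0}
|\rD f_0(x)-\xi|\le C_0\max\{\varphi(s):|s-y|\le|y|/2\}\qquad\text{for all }x .
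\end{equation}
At $x=sv$ with $s\ne0$ we have $y=s$, $q=0$ and $\rD q=\xi-\la\xi,v\ra e$. Hence, for all $s$,
\begin{equation}\label{axis}
\rD f_0(sv)=(1-\varphi(s))\xi .
\end{equation}

\medskip\noindent\emph{Step 4: the time-dependent part.}
Choose $w$ with $\la w,\nu\ra=1$ and, if $d\ge2$, $\la w,v\ra=0$. Put $a:=r/|w|$ and $\gamma_k:=a\kappa4^{-k-1}$ for $k\ge1$. Let $\psi_k$ be the $1$-periodic function that, on $[0,1]$, is a tent of height $1$ over $[0,\kappa2^{-k}]$ and vanishes elsewhere. For numbers $t_k>0$ to be fixed in Step 5, set
\[
\psi(s):=a\sum_{k\ge1}2^{-k}\psi_k(s/t_k),\qquad G(s):=\int_0^s\psi,\qquad \bar G(t,s):=\int_0^1G(s+\rho t)\dd\rho .
\]
Then $\psi$ is continuous, $0\le\psi\le a$, $\psi(0)=0$, and $\bar G\in\mathrm C^1$. The derivative $\partial_s\bar G(t,s)$ is the mean of $\psi$ over $[s,s+t]$. The mean of a nonnegative periodic function over an interval at least one period long is at least half its mean over a period. Hence $\partial_s\bar G(t,s)\ge\gamma_k$ for $t\ge t_k$ and all $s$. Define
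\begin{alignat*}{3}
g(t,x)&:=\bar G(t,\la w,x\ra),&\qquad Z&:=\R&\qquad&\text{if }d\ge2,\\
g(t,x)&:=\tfrac we\big(\bar G(t,ex)-G(ex)\big),&\qquad Z&:=\{\psi=0\}&\qquad&\text{if }d=1 .
\end{alignat*}
In either case $\rD g=\omega(t,x)\,w$ for a scalar function $\omega$, and
\begin{equation}\label{omega}
|\omega|\le a,\qquad\omega(0,sv)=0\ \text{ for all }s,\qquad\omega(t,x)\ge\gamma_k\ \text{ if $t\ge t_k$ and $\la e,x\ra\in Z$}.
\end{equation}
The support of $\psi_k(\cdot/t_k)$ occupies at most a fraction $\kappa2^{-k}$ of any interval $[-\delta,0]$. Therefore
\begin{equation}\label{Z}
|Z\cap[-\delta,0]|\ge(1-\kappa)\delta\qquad\text{for all }\delta>0 .
\end{equation}

Take $f:=f_0+g$, and let $u(0):=-v$ and $u(t):=\kappa v$ for $t>0$. By \eqref{axis} and \eqref{omega}, $F(t,\kappa v)\in\bar B_r\subset K^*$ and $F(0,sv)=(1-\varphi(s))\xi$. Thus $\D_0(u)\le M$, whatever the $t_k$ are.

\medskip\noindent\emph{Step 5: choice of $t_k$ and conclusion.}
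In Case I put $\delta_k=\beta_k=1$. In Case II choose $\delta_k\in(0,\frac12)$ so small that the right-hand side of \eqref{f0} is at most $\gamma_k/2$ for $-\delta_k\le y\le0$, and put $\beta_k=k/\delta_k$. In both cases $\beta_ke\in\inte C$, and $|\rD f_0-\xi|\le\gamma_k/2$ on the slab $\{-\delta_k\le y\le0\}$. By \eqref{normal}, the compact set
\[
Q_k:=\{\eta:\ |\eta-\xi|\le\gamma_k+r,\ \ \la\eta-\xi,\nu\ra\ge\gamma_k/2\}
\]
is disjoint from $C$. None of these objects depends on the $t_k$. By (F1), we can choose increasing indices $n_k$ in the subsequence such that $K_{n_k}(\xi_{n_k})$ contains $\beta_ke$ and is disjoint from $Q_k$. Then $H_{n_k}\ge H_{n_k}(\beta_ke)$ on $Q_k$. Now fix $t_k>0$ with $t_kH_{n_k}(\beta_ke)\le1/k$.

Let $(u_n)$ be a recovery sequence for $u$. Put $y_k:=\la e,u_{n_k}\ra$ and $Z_k:=Z\cap[-\delta_k,0]$. If $t\ge t_k$ and $y_k(t)\in Z_k$, then $F(t,u_{n_k}(t))\in Q_k$ by \eqref{omega}. So the Fenchel inequality $\Psi_{n_k}(u_{n_k}')\ge\beta_ky_k'-H_{n_k}(\beta_ke)$ gives, a.e.\ in $(0,T)$,
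\[
\Psi_{n_k}(u'_{n_k})+H_{n_k}\big(F(t,u_{n_k})\big)\ge\beta_k\mathbf 1_{Z_k}(y_k)\,y_k'-\mathbf 1_{[0,t_k]}(t)\,H_{n_k}(\beta_ke).
\]
Integrating,
\[
\D_{n_k}(u_{n_k})\ge\beta_k\int_{y_k(0)}^{y_k(T)}\mathbf 1_{Z_k}(s)\dd s-\frac1k .
\]
Now $y_k(0)\to-1$ and $y_k(T)\to\kappa$. By \eqref{Z}, the right-hand side has lower limit at least $1-\kappa>M$ in Case I, and it tends to $+\infty$ in Case II. This contradicts $\limsup\D_n(u_n)\le M$. Hence \eqref{C2} holds.\qed

\subsection{Proof of Theorem \ref{T2}}
The lower estimate is Lemma \ref{L4}. Since $\lambda\mapsto H_n(\lambda\xi)$ is nondecreasing on $[0,\infty)$, it suffices to construct recovery sequences for $\lambda_n=\bar\lambda_n$.

\medskip\noindent\emph{Step 1: choice of $\bar\lambda_n$.}
For $j\ge2$ put $\rho_j:=1-1/j$. Choose $R_j\ge j$ such that
\begin{equation}\label{mod}
|F(t,x)-F(\tilde t,\tilde x)|\le r/j\qquad\text{if }|x|\le j\ \text{ and }\ |t-\tilde t|+|x-\tilde x|\le j/R_j .
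\end{equation}
Let $C_n^j(\eta):=L_n(k_n\vee H_n(\rho_j\eta))=L_n(k_n)\cup K_n(\rho_j\eta)$. We claim that, for fixed $j$ and large $n$,
\begin{equation}\label{trunc}
h_{C_n^j(\eta)\cap\bar B_{R_j}}(v)\le\p(v,\eta)+|v|/j\qquad\text{for all $|\eta|\le j$ and all $v$.}
\end{equation}
Otherwise, along a subsequence, there are $\eta_n\to\eta$, unit vectors $v_n\to v$, and $\zeta_n\to\zeta$, with $\zeta_n\in C_n^j(\eta_n)$ and $\la\zeta_n,v_n\ra>\p(v_n,\eta_n)+1/j$. Take $\bar\eta_n\to\eta$ from \eqref{Hp}. By \eqref{mon}, $K_n(\rho_j\eta_n)\subset K_n(\bar\eta_n)$ for large $n$. Hence $\zeta\in K^*\cup K(\eta)=K(\eta)$, and so $\la\zeta,v\ra\le\p(v,\eta)$. This contradicts the lower semicontinuity of $\p$, and the claim follows.

Choose a strictly increasing sequence $(N_j)$ such that, for $n\ge N_j$, \eqref{trunc} holds, $k_n\ge R_j$, and $H_n\le1/j$ on $\rho_jK^*$. For $N_j\le n<N_{j+1}$ put $j(n):=j$ and $\bar\lambda_n:=\rho_j^2$. For $n<N_2$ put $\bar\lambda_n:=\frac14$.

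\medskip\noindent\emph{Step 2: perturbation of the curve.}
Let $\D_0(u)<\infty$, and let $\st,\su,\xi$ be as in Section \ref{ss52}. Take $n$ so large that $j=j(n)$ exceeds $4S$, $1/r$, $\max|\su|$ and $\max|\xi|$. Put
\[
c_n(s):=k_n\vee H_n(\rho_j\xi(s)),\qquad\sigma_n:=2S/R_j .
\]
For a compact convex set $C\ni0$, convex duality gives
\[
h_{C\cap\bar B_R}(v)=\min_w\big(h_C(w)+R|w-v|\big).
\]
Let $w_n(s)$ be the minimizer of least norm for $C=C_n^j(\xi(s))$, $R=R_j$ and $v=\su'(s)$. It is measurable in $s$. Put $\su_n(s):=\su(0)+\int_0^sw_n$. By \eqref{trunc} and \eqref{par},
\begin{equation}\label{pert}
\pi_n+R_j|\su_n'-\su'|\le\p(\su',\xi)+\frac1{rj}\le2\qquad\text{a.e.}
\end{equation}
Thus $\su_n\to\su$ in $W^{1,1}$ and $|\su_n-\su|\le2S/R_j$. Condition (a) of Proposition \ref{P1} holds because $c_n\ge R_j$.

\medskip\noindent\emph{Step 3: conclusion.}
Let $|t-\st(s)|\le\sigma_n$ and $\eta=F(t,\su_n(s))$. By \eqref{mod}, $|\eta-\xi(s)|\le(1-\rho_j)r$. So \eqref{mon} gives $\rho_j^2\eta\in K_n(\rho_j\xi(s))$, which implies (b). If moreover $\xi(s)\in K^*$, then
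\[
\rho_j\eta\in\rho_jK^*+(1-\rho_j)\bar B_r\subset K^*,
\]
and hence $H_n(\rho_j^2\eta)\le1/j$. Now \eqref{rec}, \eqref{pert} and \eqref{par} yield
\[
\D_n^{\bar\lambda_n}(u_n)\le\D_0(u)+\frac S{rj(n)}+\frac T{j(n)} .
\]
Since $j(n)\to\infty$, the proof is complete.\qed

\subsection{Proof of Theorem \ref{T3}}
Necessity follows from Lemma \ref{L4}. For sufficiency, use taut optimal transitions in Section \ref{ss52}. Refine any partition of $[0,S]$ by adding the points $\sfs(t_-),\sfs(t),\sfs(t_+)$ of each jump interval that it meets. By tautness, the corresponding sum for $\su$ is at most $\Var(u)$. So the sequence of Section \ref{ss53} satisfies $\Var(u_n)=\int_0^S\|\su'\|\le\Var(u)$, and it converges strictly by lower semicontinuity of the variation.

If $d=1$ and $x<y$, every transition $\theta$ from $x$ to $y$ satisfies
\[
\p(\theta',F(t,\theta))\ge\mathbf 1_{[x,y]}(\theta)\,\p(1,F(t,\theta))\,\theta' .
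\]
Integration shows that the monotone transition is optimal. The case $x>y$ is symmetric.\qed

\subsection{Proof of Proposition \ref{P2}}
Write $d_i:=(|\xi_i|-1)^+$. Then $2H_n(\xi)=d_1^2/\eps+d_2^2/\eps^\alpha$, which vanishes on $K^*=[-1,1]^2$. By \eqref{dual},
\begin{equation}\label{hrate}
h_{L_n(c)}(v)=\|v\|_1+\sqrt{2c(\eps v_1^2+\eps^\alpha v_2^2)} .
\end{equation}
It follows that the pointwise limit and the lower $\Gamma$-limit of $\p_n$ both equal
\[
\p(v,\xi)=\begin{cases}\|v\|_1+d_1|v_1|+d_2|v_2|&\text{if }d_2v_1=0,\\+\infty&\text{otherwise.}\end{cases}
\]
So \eqref{Hp} holds with $\bar\xi_n=\xi$, and the first assertion follows from Theorem \ref{T1}.

\medskip\noindent\emph{The case $\alpha<3$.}
Let $\D_0(u)<\infty$. In Proposition \ref{P1} take $\su_n=\su$, $\lambda_n=1$, $\sigma_n=2S\eps^{(1+\alpha)/4}$ and
\[
c_n(s):=\eps^{-(1+\alpha)/4}\vee\max_{|t-\st(s)|\le\sigma_n}H_n\big(F(t,\su(s))\big).
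\]
The forces in the maximum are within $O(\sigma_n)$ of $\xi(s)$, and $\sigma_n^2\eps^{1-\alpha}=O(\eps^{(3-\alpha)/2})\to0$. Evaluate $d_1,d_2$ at $\xi(s)$. Uniformly in $s$, we get $2\eps^\alpha c_n\le d_2^2+o(1)$ everywhere, and $2\eps c_n\le d_1^2+o(1)$ where $d_2=0$. Where $d_2>0$, the first component of $\su'$ vanishes a.e., because $\p(\su',\xi)$ is finite.

Hence \eqref{hrate} gives $\pi_n\le\p(\su',\xi)+o(1)\le2$, uniformly. Conditions (a) and (b) hold, and the last term in \eqref{rec} is zero. So $(u_n)$ is a recovery sequence, and Lemma \ref{L4} supplies the lower estimate.

\medskip\noindent\emph{The case $\alpha\ge3$.}
Take $f(t,x)=(1+t)\varphi(x_1)x_2$, where $\varphi\in\mathrm C^\infty(\R;[0,1])$ equals $1$ on $[0,1]$ and $\varphi(2)=0$. Localize as in Step 0 of Section \ref{ss54}. Let $u(0)=(0,0)$ and $u(t)=(2,0)$ for $t>0$. At time $0$ the force lies in $K^*$ along the segment, so $\D_0(u)=2$.

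Suppose that $(u_n)$ is a recovery sequence. Let $\eps\rho_n$ be the measure of the set of times at which $u_n$ lies in the strip $\{0\le x_1\le1\}$. In the strip, $H_n(F)=t^2/(2\eps^\alpha)$, and the first component of $u_n$ has variation at least $1-o(1)$ there. By the Cauchy--Schwarz inequality,
\[
\D_n(u_n)\ge2-o(1)+\frac{1-o(1)}{2\rho_n}+\frac{\eps^{3-\alpha}\rho_n^3}{6}\ge2+\frac23-o(1).
\]
This is a contradiction.\qed

\begin{thebibliography}{99}
\bibitem{BP} G.~A. Bonaschi and M.~A. Peletier, \emph{Quadratic and rate-independent limits for a large-deviations functional}, Contin. Mech. Thermodyn. 28 (2016); arXiv:1409.4350.
\bibitem{BR} G.~A. Bonaschi and R. Rossi, \emph{Generation via variational convergence of Balanced Viscosity solutions to rate-independent systems}, arXiv:1710.05339 (October 2017). A revised version was accepted in Ann. Mat. Pura Appl. in 2019.
\bibitem{EM} M. Efendiev and A. Mielke, \emph{On the rate-independent limit of systems with dry friction and small viscosity}, J. Convex Anal. 13 (2006), 151--167.
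\bibitem{I} A.~D. Ioffe, \emph{On lower semicontinuity of integral functionals. I}, SIAM J. Control Optim. 15 (1977), 521--538.
\bibitem{MR} A. Mielke and R. Rossi, \emph{Balanced-Viscosity solutions to infinite-dimensional multi-rate systems}, Arch. Ration. Mech. Anal. 247 (2023), article 53.
\bibitem{MRS} A. Mielke, R. Rossi and G. Savar\'e, \emph{BV solutions and viscosity approximations of rate-independent systems}, ESAIM Control Optim. Calc. Var. 18 (2012), 36--80.
\bibitem{MRSmet} A. Mielke, R. Rossi and G. Savar\'e, \emph{Variational convergence of gradient flows and rate-independent evolutions in metric spaces}, Milan J. Math. 80 (2012); arXiv:1207.2725.
\bibitem{MRSinf} A. Mielke, R. Rossi and G. Savar\'e, \emph{Balanced Viscosity (BV) solutions to infinite-dimensional rate-independent systems}, J. Eur. Math. Soc. 18 (2016), 2107--2165.
\bibitem{MRSmr} A. Mielke, R. Rossi and G. Savar\'e, \emph{Balanced-Viscosity solutions for multi-rate systems}, arXiv:1409.0955.
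\bibitem{RW} R.~T. Rockafellar and R.~J.-B. Wets, \emph{Variational Analysis}, Springer, 1998.
\end{thebibliography}

\end{document}
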